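\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Boltzmann equation]{Compressible Fluid Behavior of Large Solutions of the Boltzmann Equation on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider renormalized solutions of the hard sphere Boltzmann equation on the three-dimensional torus, with non-smooth data of arbitrary amplitude and small Knudsen number $\eps$. The viscous time scale is $1/\eps$. We prove that, outside a set of times of measure $o(1/\eps)$, every such solution is close in $L^1$ to a local Maxwellian whose fields solve the full compressible Euler equations almost everywhere. At typical times we also identify the first Chapman--Enskog correction, which gives the laws of Newton and Fourier far from global equilibrium. The only assumption is a bound on the initial relative entropy. These results follow from a local theorem for families whose entropy production is of order $\eps$. Since the limit may be unbounded or contain vacuum, its differentiability is obtained from a rigidity lemma on measurable sets.
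\end{abstract}

\maketitle

\section{Introduction}

A gas of hard spheres with Knudsen number $\eps$ is governed by
\begin{equation}\label{bol}
\cT F:=\pa_tF+\xi\cdot\nabla_xF=\frac1\eps Q(F,F)\,,\qquad (x,\xi)\in\T^3\times\R^3\,,
\end{equation}
where $\T^3=\R^3/\mathbb Z^3$ and
\begin{equation*}
\left\{\begin{array}{l}
\displaystyle Q(F,F)=\int_{\R^3\times\mathbb S^2}(F'F'_*-FF_*)\,b\,d\xi_*d\omega\,,\qquad b=\tfrac14|\xi-\xi_*|\,,
\\ \\
\displaystyle \xi'=\frac{\xi+\xi_*}2+\frac{|\xi-\xi_*|}2\omega\,,\qquad
\xi'_*=\frac{\xi+\xi_*}2-\frac{|\xi-\xi_*|}2\omega\,.
\end{array}\right.
\end{equation*}
The collision operator vanishes on the Maxwellians
$$
M_{\rho,u,\theta}(\xi)=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|V|^2/2}\,,\qquad V=\frac{\xi-u}{\sqrt\theta}\,.
$$
Put $w=M_{1,0,1}$. For the equation linearized at $w$, Wu \cite{Wu} showed that non-smooth data produce a kinetic part, which decays on the time scale $\eps$, and a smooth fluid part, which decays on the time scale $1/\eps$. At time $t$ the fluid part is smooth on the length scale $\sqrt{\eps t}$. We ask how much of this picture survives for the nonlinear equation and large data.

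We first fix the notation. We write $z=(t,x)$ and $\jx=(1+|\xi|^2)^{1/2}$. The norm and inner product of $L^2_\xi$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $B_R$ is the ball $\{|\xi|\le R\}$. The space of collision invariants is $\cP={\rm span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}$. The measures $d\xi d\xi_*d\omega$ and $dm=b\,d\xi d\xi_*d\omega$ are invariant under the exchange of the two particles, and under the exchange of primed and unprimed velocities. The relative entropy and the entropy dissipation are
$$
H(F)=\int\Big(F\log\frac Fw-F+w\Big)d\xi\,,\qquad
D(F)=\frac14\int(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\,dm\,.
$$
A \emph{renormalized solution} on an open set $O\subset\R^4$ is a function $F\ge0$ with $H(F),D(F)\in L^1_{loc}(O)$ which satisfies the local conservation of mass and, for every $\alpha>0$,
\begin{equation}\label{ren}
\cT\sqrt{F+\alpha}=\frac{Q(F,F)}{2\eps\sqrt{F+\alpha}}\quad\hbox{in distributions on }O\times\R^3\,.
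\end{equation}
We shall use three classical results.

\begin{proposition}{\rm(\cite{DL1,DL2,Lions}; see also \cite{SR})}\label{pro1}
If $F_0\ge0$ and $H(F_0)\in L^1(\T^3)$, then \eqref{bol} has a global renormalized solution with initial value $F_0$ such that, for all $t\geq0$,
\begin{equation}\label{ent}
\int_{\T^3}H(F(t))\,dx+\frac1\eps\int_0^t\!\int_{\T^3}D(F)\,dxds\le\int_{\T^3}H(F_0)\,dx\,.
\end{equation}
\end{proposition}

\begin{proposition}{\rm(\cite{CIP,SR})}\label{pro2}
If $F\geq0$, $\jx^2F\in L^1_\xi$ and $F'F'_*=FF_*$ a.e., then $F$ is zero or a Maxwellian. For a Maxwellian $M$, the linearized operator
$$
L_Mf=\int\sqrt{M_*}\big(\sqrt{M'}f'_*+\sqrt{M'_*}f'-\sqrt Mf_*-\sqrt{M_*}f\big)b\,d\xi_*d\omega
=K_M^+f-K_M^-f-\nu_Mf
$$
is self-adjoint and nonpositive in $L^2_\xi$, with kernel $\sqrt M\cP$. Here $K^+_M$ is the sum of the first two terms, $K_M^\pm$ are compact, and $\nu_M$ is comparable to $\jx$.
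\end{proposition}

\begin{proposition}{\rm(averaging lemma \cite{GLPS,DL1})}\label{pro3}
If $f_n$ and $\cT f_n$ are relatively weakly compact in $L^1_{loc}(O\times\R^3)$, then $\int f_n\psi\,d\xi$ is relatively compact in $L^1_{loc}(O)$ for each $\psi\in C_c(\R^3)$.
\end{proposition}

Next we describe the fluid. Let
$$
A(V)=V\otimes V-\tfrac13|V|^2I\,,\qquad B(V)=\tfrac12(|V|^2-5)V\,,\qquad S(u)=\nabla u+\nabla u^T-\tfrac23(\dv u)I\,.
$$
Define $\widetilde A,\widetilde B$ by $L_w(\sqrt w\widetilde A)=-\sqrt wA$ and $L_w(\sqrt w\widetilde B)=-\sqrt wB$, with $\sqrt w\widetilde A$ and $\sqrt w\widetilde B$ orthogonal to $\sqrt w\cP$. The viscosity and the heat conductivity are
$$
\mu(\theta)=\frac{\sqrt\theta}{10}\int A:\widetilde A\,w\,d\xi>0\,,\qquad
\kappa(\theta)=\frac{\sqrt\theta}{3}\int B\cdot\widetilde B\,w\,d\xi>0\,.
$$
Let $\rho\ge0$, $u$ and $\theta>0$ be measurable on a bounded open set $O$. Put $M=M_{\rho,u,\theta}$ and $O_+=\{\rho>0\}$. We call $M$ an \emph{Euler flow} on $O$ if $H(M)\in L^1(O)$ and the following three conditions hold.

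\medskip
\noindent{\rm(a)} At almost every point of $O_+$ the fields are approximately differentiable and, with $D_t=\pa_t+u\cdot\nabla$,
\begin{equation}\label{euler}
D_t\rho+\rho\dv u=0\,,\qquad \rho D_tu+\nabla(\rho\theta)=0\,,\qquad D_t\theta+\tfrac23\theta\dv u=0\,.
\end{equation}

\noindent{\rm(b)} In the sense of distributions on all of $O$, we have $\pa_t\rho+\dv(\rho u)=0$ and
\begin{equation}\label{kin}
\cT\sqrt M=\frac12\sqrt M\Big(A(V):\nabla u+B(V)\cdot\frac{\nabla\theta}{\sqrt\theta}\Big)\,.
\end{equation}
The right side is taken to be zero outside $O_+$, and it belongs to $L^1_{loc}(O\times\R^3)$.

\medskip
\noindent{\rm(c)} The Navier--Stokes--Fourier dissipation is finite:
$$
\cD(M)=\int_{O_+}\Big(\frac{\mu(\theta)}{2\theta}|S(u)|^2+\frac{\kappa(\theta)}{\theta^2}|\nabla\theta|^2\Big)dz<\infty\,.
$$
For smooth positive fields, \eqref{kin} is equivalent to \eqref{euler}. In general it adds that $\sqrt M$ is absolutely continuous along almost every particle line, so that \eqref{euler} conceals no jumps.

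Our first theorem is local.

\begin{theorem}\label{theorem1}
Let $O\subset\R^4$ be bounded and open. Let $F_\eps$, for a sequence $\eps\to0$, be renormalized solutions on $O$ with
\begin{equation}\label{hyp}
\int_O\Big(H(F_\eps)+\frac1{\eps^2}D(F_\eps)\Big)dz\le C_*\,.
\end{equation}
Then the following statements hold along a subsequence.

\medskip
\noindent{\rm(i) Fluid part.} There is an Euler flow $M$ on $O$ such that
$$
\int_O\int\jx|F_\eps-M|\,d\xi dz\to0\,,\qquad \cD(M)\le\liminf_{\eps\to0}\frac1{\eps^2}\int_OD(F_\eps)\,dz\,.
$$

\noindent{\rm(ii) Kinetic part.} Let $F_\eps^\flat=F_\eps\mathbf 1_{\{|\xi|\le\eps^{-1/4}\}}$, and let $M_\eps=M_{\rho_\eps,u_\eps,\theta_\eps}$ have the same mass, momentum and energy densities as $F^\flat_\eps$. For every $\eta>0$ there is $E\subset O_+$ with $|O_+\setminus E|<\eta$ such that
\begin{equation}\label{CE}
\frac{F^\flat_\eps-M_\eps}\eps\rightharpoonup M\phi\,,\qquad
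\phi=-\frac1{\rho\sqrt\theta}\Big(\widetilde A(V):\nabla u+\widetilde B(V)\cdot\frac{\nabla\theta}{\sqrt\theta}\Big)\,,
\end{equation}
weakly in $L^1(E\times\R^3,\jx^3dzd\xi)$. In particular, weakly in $L^1(E)$,
\begin{equation}\label{NF}
\begin{array}{l}
\displaystyle\frac1\eps\int A(\xi-u_\eps)F^\flat_\eps\,d\xi\rightharpoonup-\mu(\theta)S(u)\,,
\\ \\
\displaystyle\frac1{2\eps}\int(\xi-u_\eps)|\xi-u_\eps|^2F^\flat_\eps\,d\xi\rightharpoonup-\kappa(\theta)\nabla\theta\,.
\end{array}
\end{equation}

\noindent{\rm(iii) Conservation laws.} Let $O'\subset O$ be open, and suppose that the limit fields $\rho,u,\theta$ are bounded on $O'\cap O_+$. Then the Euler conservation laws for mass, momentum, energy and entropy hold in distributions on $O'$. If $\rho$ and $\theta$ also have positive lower bounds on $O'$, the fields belong to $H^1_{loc}(O')$.
\end{theorem}

Velocities are truncated in (ii) because a renormalized solution need not have a third moment. On the torus, \eqref{hyp} holds automatically at most times and places. This gives our main theorem, which assumes only a bound on the initial entropy.

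\begin{theorem}\label{theorem2}
Let $F_\eps$ be any global renormalized solutions of \eqref{bol} which satisfy \eqref{ent}, with $\int_{\T^3}H(F_\eps(0))dx\le H_0$.

\medskip
\noindent{\rm(i)} Fix $\tau,\delta>0$, a bounded open set $O\subset(0,\infty)\times\R^3$, and length scales $r=r_\eps\le1$ with $r/\eps\to\infty$. There are sets $\mathcal G_\eps\subset(0,\tau r^2/\eps)\times\T^3$, of relative measure at least $1-\delta$, with the following property. For every sequence $\eps\to0$ and every choice of $z_\eps\in\mathcal G_\eps$, all conclusions of Theorem \ref{theorem1} hold on $O$ for the solutions $F_\eps(z_\eps+rz,\xi)$, whose Knudsen number is $\eps/r$.

\medskip
\noindent{\rm(ii)} Let $d_\eps(t)$ be the distance in $L^1((0,1)\times\T^3\times\R^3)$ from $F_\eps(t+\cdot)$ to the set of spatially periodic Euler flows. For every $\eta>0$,
$$
\big|\{t>0:d_\eps(t)>\eta\}\big|=o(1/\eps)\qquad\hbox{as }\eps\to0\,.
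$$
\end{theorem}

\noindent\textbf{Remark.} (i) The choice $r=1$ describes the whole torus on the viscous time scale. The choice $r=\sqrt\eps$ describes times of order one, when shocks and turbulence may be present, on the length scale $\sqrt\eps$. These are the scales of the linear theory.

\noindent(ii) Condition \eqref{hyp} is the natural one for flows without shocks. Suppose that $|F_\eps-M|\le C\eps e^{-a|\xi|^2}$ on $[0,T]\times\T^3\times\R^3$ for a smooth positive Euler solution, as for the Hilbert expansion \cite{Caf,GJJ}. Then $\int H(F_\eps)dx=\int H(M)dx+O(\eps)$. Since $\int H(M)dx$ is constant, \eqref{ent} gives \eqref{hyp}.

\noindent(iii) We do not solve the initial value problem for the compressible Euler limit. The limit flow is not identified in terms of the initial data, and it is constant if the gas has already relaxed. (In one dimension, non-constant profiles are known to persist on the viscous time scale \cite{HWWY}.) Also, where the limit is unbounded, we obtain the balance of momentum and energy only in the forms \eqref{euler} and \eqref{kin}.

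\medskip
The splitting of linearized solutions into fluid and kinetic waves is due to Liu and Yu \cite{LY}, and was carried over to the torus in \cite{Wu}. For the nonlinear equation, the compressible Euler limit has been proved for solutions constructed near a given fluid flow. Smooth flows were treated by Nishida \cite{Nis} and Caflisch \cite{Caf}, and one-dimensional flows with weak shocks in \cite{Yu,CKK} and in the recent preprint \cite{GD}.

For renormalized solutions, Bardos, Golse and Levermore \cite{BGL1,BGL2} began a program which led to the incompressible limits of Lions and Masmoudi \cite{LM} and of Golse and Saint-Raymond \cite{GS1,GS2}. In these limits the solution tends to one fixed global Maxwellian. The compressible theorem of \cite{BGL1} is conditional: it assumes pointwise convergence, convergence of the moments, and the local conservation laws. The compressible Euler and Navier--Stokes regimes are listed in \cite{Gol} as lying outside that program. We know of no earlier derivation of \eqref{euler} and \eqref{NF} at large amplitude from arbitrary three-dimensional renormalized solutions. Such solutions are reported to be non-unique in \cite{OAI}; our theorems apply to each of them.

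The proof does not pass to the limit in the moment equations for momentum and energy. Under \eqref{hyp}, $\cT\sqrt{F_\eps}$ stays bounded although the collision term carries the factor $1/\eps$. So the averaging lemma applies in the compressible scaling, and the Euler equations appear as a pointwise orthogonality relation in the limit. The scaled collision integrand and the square root renormalization are taken from \cite{BGL2,GS2}. The compactness step is related to the long time analysis of Desvillettes \cite{Des} and Lions \cite{Lions}. Korn's inequality was used for the Boltzmann equation by Desvillettes and Villani \cite{DV}, for smooth solutions with a lower bound. Our limit has neither property, and we use instead a rigidity lemma on measurable sets. It is modeled on results for functions of bounded deformation \cite{ACD,CCS}.

Section \ref{se2} proves strong compactness. Section \ref{se3} derives the Euler equations, and section \ref{se4} identifies the Chapman--Enskog term. Theorem \ref{theorem2} is proved in section \ref{se5}. The appendix contains the proof of the rigidity lemma.

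\section{Square Root Formulation and Compactness}\label{se2}

In sections \ref{se2}--\ref{se4} we assume \eqref{hyp}, and we pass to subsequences without relabeling. By the entropy bound, $\jx^2F_\eps$ is bounded in $L^1(O\times\R^3)$, and $\jx F_\eps$ is uniformly integrable and tight. Put
$$
G_\eps=\sqrt{F_\eps}\,,\qquad q_\eps=\frac{G'_\eps G'_{\eps*}-G_\eps G_{\eps*}}\eps\,,\qquad
n_\eps(z,\xi)^2=\int q_\eps^2\,b\,d\xi_*d\omega\,,
$$
and write $|\cdot|_m$ for the norm of $L^2(dm)$. Since $(X-Y)\log(X/Y)\ge4(\sqrt X-\sqrt Y)^2$,
\begin{equation}\label{qb}
\int_O|q_\eps(z)|_m^2\,dz\le\frac1{\eps^2}\int_OD(F_\eps)\,dz\le C_*\,.
\end{equation}
We have $F'_\eps F'_{\eps*}-F_\eps F_{\eps*}=\eps q_\eps(2G_\eps G_{\eps*}+\eps q_\eps)$. Hence \eqref{ren} with $\alpha=\eps$ becomes
\begin{equation}\label{sq}
\cT\sqrt{F_\eps+\eps}=\frac{G_\eps}{\sqrt{F_\eps+\eps}}\int q_\eps G_{\eps*}\,b\,d\xi_*d\omega+\frac{\eps\,n_\eps^2}{2\sqrt{F_\eps+\eps}}\,.
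\end{equation}

We also need an algebraic identity. If $N$ is a Maxwellian and $G=\sqrt N+f$ with $f\in L^2_\xi$, then
\begin{equation}\label{id}
\int(G'G'_*-GG_*)\sqrt{N_*}\,b\,d\xi_*d\omega=L_Nf+\Gamma_N(f)\,,
\end{equation}
where
$$
\Gamma_N(f)=\int(f'f'_*-ff_*)\sqrt{N_*}\,b\,d\xi_*d\omega\,.
$$

\begin{lemma}{\rm(Compactness in $\xi$)}\label{lem1}
Let $M$ be a Maxwellian. If $G_n\rightharpoonup\sqrt M$ weakly in $L^2_\xi$ and $|G'_nG'_{n*}-G_nG_{n*}|_m\to0$, then $G_n\to\sqrt M$ in $L^2(B_R)$ for every $R$.
\end{lemma}
\noindent{\it Proof.} Put $f_n=G_n-\sqrt M$ and $s_n=f_n\mathbf 1_{B_R}$. Both tend weakly to zero. Pair \eqref{id}, for $N=M$, with $s_n$. The left side tends to zero by the Cauchy--Schwarz inequality, and so do the terms with $K^\pm_M$, by compactness. The loss part of $\Gamma_M$ also tends to zero, because $\int|\xi-\xi_*|\sqrt{M_*}f_{n*}d\xi_*\to0$ uniformly on $B_R$. After exchanging primed and unprimed velocities in the gain part, we obtain
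\begin{equation}\label{gain}
\int\nu_Ms_n^2\,d\xi=\pi\iint f_nf_{n*}\,v\,\Pi\psi_n\,d\xi d\xi_*+o(1)\,.
\end{equation}
Here $v=|\xi-\xi_*|$, $\psi_n=s_n\sqrt{M_*}$, and $\Pi\psi=\frac1{4\pi}\int_{\mathbb S^2}\psi(\xi',\xi'_*)d\omega$. The operator $\Pi$ is an orthogonal projection in $L^2(\R^6)$ and commutes with functions of $v$. Therefore
$$
2\pi\|v^{1/2}\Pi\psi_n\|^2_{L^2(\R^6)}=\langle K^+_Ms_n,s_n\rangle\to0\,,\qquad
\|v^{3/2}\Pi\psi_n\|_{L^2(\R^6)}\le\|v^{3/2}\psi_n\|_{L^2(\R^6)}\le C\,.
$$
By interpolation $v\Pi\psi_n\to0$ in $L^2(\R^6)$. Since $f_nf_{n*}$ is bounded there, \eqref{gain} tends to zero.
\qed

\begin{lemma}{\rm(Strong convergence)}\label{lem2}
There is $M=M_{\rho,u,\theta}$, with $\rho\ge0$ and $H(M)\in L^1(O)$, such that $\jx(F_\eps-M)\to0$ in $L^1(O\times\R^3)$.
\end{lemma}
\noindent{\it Proof.} The last term of \eqref{sq} is at most $\sqrt\eps\,n_\eps^2$, so it tends to zero in $L^1$. The first term is bounded by
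$$
n_\eps\Big(\pi\jx\int\langle\xi_*\rangle F_{\eps*}\,d\xi_*\Big)^{1/2}.
$$
Here $n_\eps$ is bounded in $L^2$, and the square of the other factor is uniformly integrable on $O\times B_R$. So the product is uniformly integrable, and Proposition \ref{pro3} applies to $\sqrt{F_\eps+\eps}=G_\eps+O(\sqrt\eps)$.

We may thus assume that $G_\eps\rightharpoonup G$ in $L^2(O\times\R^3)$ and that, for a.e. $z$,
$$
\eps|q_\eps(z)|_m\to0\,,\qquad\langle G_\eps(z),\psi\rangle\to\langle G(z),\psi\rangle
$$
for all $\psi$ in a countable dense subset of $L^2_\xi$. By Fatou's lemma, for a.e. $z$ there is a subsequence on which $\|G_\eps(z)\|$ is bounded. On any such subsequence $G_\eps(z)\rightharpoonup G(z)$. Then $G_\eps G_{\eps*}\rightharpoonup GG_*$ and $G'_\eps G'_{\eps*}\rightharpoonup G'G'_*$ in $L^2(d\xi d\xi_*d\omega)$, so $G'G'_*=GG_*$. By Proposition \ref{pro2}, $M(z)=G(z)^2$ is zero or a Maxwellian.

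For fixed $R$ and $k$, Lemma \ref{lem1} gives
$$
\|G_\eps(z)-G(z)\|_{L^2(B_R)}\mathbf 1_{\{\|G_\eps(z)\|\le k\}}\to0\quad\hbox{for a.e. }z\in O_+\,,
$$
while $|\{z:\|G_\eps(z)\|>k\}|\le C/k^2$. On $(O\setminus O_+)\times B_R$ the functions $G_\eps$ are nonnegative and tend weakly to zero, so they tend to zero in $L^1$. Hence $G_\eps\to G$ in measure on $O\times B_R$. Vitali's theorem gives the stated convergence, and Fatou's lemma gives $H(M)\in L^1(O)$.
\qed

\medskip
The continuity equation passes to the limit by Lemma \ref{lem2}. By \eqref{qb} we may assume that $q_\eps\rightharpoonup q$ in $L^2(dzdm)$. Define
$$
h=\int q\sqrt{M_*}\,b\,d\xi_*d\omega\,.
$$
For any function $\psi(\xi)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hb}
\int|h\psi|\,d\xi\le|q(z)|_m\Big(\int\nu_M\psi^2\,d\xi\Big)^{1/2}.
\end{equation}
In particular $h\in L^1(O\times B_R)$ for all $R$.

\begin{lemma}{\rm(Limit equation)}\label{lem3}
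We have $\cT\sqrt M=h$ in distributions. For a.e. $z$,
\begin{equation}\label{orth}
\int h\sqrt M\,p\,d\xi=0\qquad\hbox{for all }p\in\cP\,.
\end{equation}
\end{lemma}
\noindent{\it Proof.} Let $\psi\in C_c^\infty(O\times\R^3)$. We have $|G_\eps-\sqrt M|^2\le|F_\eps-M|$. The factor $G_\eps/\sqrt{F_\eps+\eps}$ is bounded and tends to $1$ in measure on $O_+\times B_R$, while $M=0$ outside $O_+$. Hence Lemma \ref{lem2} and dominated convergence give
$$
\psi\,\frac{G_\eps}{\sqrt{F_\eps+\eps}}\,G_{\eps*}\to\psi\sqrt{M_*}\quad\hbox{strongly in }L^2(dzdm)\,.
$$
This allows us to pass to the limit in \eqref{sq}. Like $q_\eps$, the function $q$ is even under the exchange of particles and odd under the exchange of primed and unprimed velocities. So
$$
\int h\sqrt M\,p\,d\xi=\frac14\int q\sqrt{MM_*}\,(p+p_*-p'-p'_*)\,dm=0\,.
$$
For a.e. fixed $z$ these integrals converge absolutely.
\qed

\section{Fluid Part}\label{se3}

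Two points $z=(t,x)$ and $z'=(t',x')$ with $t\ne t'$ are joined by a particle line of velocity
$$
\xi(z,z')=\frac{x-x'}{t-t'}\,.
$$
On $O_+$ the function $W=\log M$ takes values in $\cP$. Along this line, Lemma \ref{lem3} controls only one of its five components, namely its value at $\xi(z,z')$. The next lemma shows that this is enough.

\begin{lemma}{\rm(Rigidity lemma)}\label{rig}
Let $E\subset O$ be measurable, let $W:E\to\cP$ be bounded and measurable, and let $0\le\gamma\in L^1(O\times B_7)$. Suppose that
\begin{equation}\label{two}
|W(z)(\xi)-W(z')(\xi)|\le\int_{[z,z']}\gamma(\cdot,\xi)\,|dt|\,,\qquad\xi=\xi(z,z')\,,
\end{equation}
for a.e. $(z,z')\in E\times E$ such that $[z,z']\subset O$ and $|\xi(z,z')|\le7$. Then $E$ is, up to a null set, a countable union of compact sets on each of which $W$ agrees a.e. with a function in $H^1(\R^4;\cP)$.
\end{lemma}

Nothing is assumed outside $E$. We postpone the proof to the appendix.

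\begin{lemma}{\rm(Euler equations)}\label{lem4}
The limit $M$ satisfies {\rm(a)} and {\rm(b)}.
\end{lemma}
\noindent{\it Proof.} By Lemma \ref{lem3}, for a.e. $\xi$ the function $\sqrt M(\cdot,\xi)$ is absolutely continuous on a.e. line of direction $(1,\xi)$, with derivative $h$. Let $W=\log M$ and $E_k=\{z\in O_+:|W(z)|\le k\}$. On $E_k\times B_7$ the function $M$ has a positive lower bound. So \eqref{two} holds on $E_k$ with $\gamma=C_k|h|$.

By Lemma \ref{rig}, almost all of $O_+$ is covered by countably many sets $Z$ on which $W$ agrees a.e. with some $\overline W\in H^1$. Thus $W$ is approximately differentiable a.e. in $O_+$. So are $\rho,u,\theta$, which are smooth functions of $W$. On a.e. particle line, $\sqrt M$ and $\exp(\overline W(\xi)/2)$ are absolutely continuous and agree a.e. on $Z$. Their derivatives therefore agree a.e. on $Z$. In terms of approximate derivatives, this says that
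$$
h=\tfrac12\sqrt M\,(\pa_t+\xi\cdot\nabla)\log M\quad\hbox{a.e. in }O_+\times\R^3\,.
$$
A direct computation gives
\begin{align*}
(\pa_t+\xi\cdot\nabla)\log M&=\Big(\frac{D_t\rho}\rho+\dv u\Big)+\frac V{\sqrt\theta}\cdot\Big(D_tu+\frac{\nabla(\rho\theta)}\rho\Big)\\
&\quad+\frac{|V|^2-3}2\Big(\frac{D_t\theta}\theta+\frac23\dv u\Big)+A(V):\nabla u+B(V)\cdot\frac{\nabla\theta}{\sqrt\theta}\,.
\end{align*}
In $L^2(Md\xi)$ the functions $1$, $V_i$, $|V|^2-3$ form an orthogonal basis of $\cP$, and $A(V)$, $B(V)$ are orthogonal to $\cP$. By \eqref{orth} the first three brackets vanish, which is \eqref{euler}. Since $h=0$ outside $O_+$, the equation $\cT\sqrt M=h$ is \eqref{kin}.
\qed

\medskip
We shall use the following inequality of Korn type. If $W\in L^2(\R^4;\cP)$ and $\cT W\in L^2(\R^4\times B_1)$, then
\begin{equation}\label{korn}
\|\nabla_zW\|_{L^2(\R^4)}\le C\|\cT W\|_{L^2(\R^4\times B_1)}\,.
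\end{equation}
Indeed, a product of nonzero polynomials is nonzero. By compactness it follows that $\|(k_0+k\cdot\xi)p\|_{L^2(B_1)}\ge c|(k_0,k)||p|$ for $(k_0,k)\in\R^4$ and $p\in\cP\otimes\mathbb C$. Plancherel's theorem then gives \eqref{korn}.

\medskip
\noindent{\it Proof of Theorem \ref{theorem1}{\rm(iii)}.} The chain rule along particle lines gives
$$
\cT M=2\sqrt Mh\,,\qquad\cT(M\log M)=2(1+\log M)\sqrt Mh\,.
$$
Under the upper bounds on the fields,
$$
\int\big(\jx^4+|\log M|^2\big)\nu_MM\,d\xi\le C\rho^2\sqrt\theta\,\big(1+|\log\rho|+|\log\theta|\big)^2\le C\,.
$$
By \eqref{hb}, $(\jx^2+|\log M|)\sqrt Mh$ is integrable on $O'\times\R^3$. So are $\jx^3M$ and $\jx M\log M$, because the fields are bounded and $H(M)\in L^1$. Hence both identities hold in distributions, and we may integrate the first against $p\in\cP$ and the second against $1$. The right sides vanish by \eqref{orth}, since $\log M(z)\in\cP$. This gives the conservation laws.

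With the lower bounds, $W=\log M$ is bounded and $\cT W=2h/\sqrt M\in L^2(O'\times B_1)$. Applying \eqref{korn} to $W$ times a cutoff function gives $W\in H^1_{loc}(O')$.
\qed

\section{Kinetic Part and Transport Laws}\label{se4}

By Lemma \ref{lem2} and \eqref{qb}, we may assume that for a.e. $z$
\begin{equation}\label{ego}
\|G_\eps(z)-\sqrt{M(z)}\|\to0\,,\qquad\eps^{1/4}|q_\eps(z)|_m^2\to0\,.
\end{equation}
Given $\eta>0$, Egorov's theorem provides $E\subset O_+$ with $|O_+\setminus E|<\eta$ on which \eqref{ego} is uniform and $\rho^{\pm1},u,\theta^{\pm1}$ are bounded. In this section $z\in E$, $\eps$ is small, and constants may depend on $E$.

The square roots of Maxwellians form a smooth five-dimensional submanifold of $L^2_\xi$, whose tangent space at $\sqrt N$ is $\sqrt N\cP$. The nearest point projection is defined and continuous near any compact part of it. Projecting $G_\eps(z)$, we obtain Maxwellians $N_\eps(z)$ such that
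\begin{equation}\label{dec}
G_\eps=\sqrt{N_\eps}+\eps g_\eps\,,\qquad g_\eps\perp\sqrt{N_\eps}\,\cP\,.
\end{equation}
Uniformly on $E$, the parameters of $N_\eps$ tend to $(\rho,u,\theta)$ and $\eps\|g_\eps\|\to0$.

\begin{lemma}{\rm(Size of the kinetic part)}\label{lem5}
We have $\|g_\eps(z)\|\le C|q_\eps(z)|_m$ on $E$.
\end{lemma}
\noindent{\it Proof.} By Proposition \ref{pro2}, $-\nu_N^{-1}L_N$ is a compact perturbation of the identity in $L^2_\xi$, with kernel $\sqrt N\cP$. Therefore
\begin{equation}\label{gap}
\|f\|\le C\|\jx^{-1}L_Nf\|\qquad\hbox{for }f\perp\sqrt N\cP\,.
\end{equation}
By translation and scaling, $C$ is locally uniform in the parameters of $N$. Next, $\int b^2N_*\,d\xi_*d\omega\le C\jx^2$, and the norm of $f'f'_*-ff_*$ in $L^2(d\xi d\xi_*d\omega)$ is at most $C\|f\|^2$. So the Cauchy--Schwarz inequality gives $\|\jx^{-1}\Gamma_N(f)\|\le C\|f\|^2$. By \eqref{id},
$$
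L_{N_\eps}g_\eps=\int q_\eps\sqrt{N_{\eps*}}\,b\,d\xi_*d\omega-\eps\Gamma_{N_\eps}(g_\eps)\,.
$$
Hence $\|g_\eps\|\le C|q_\eps|_m+C\eps\|g_\eps\|^2$. The last term is absorbed because $\eps\|g_\eps\|\to0$ uniformly.
\qed

\begin{lemma}{\rm(Limit of the kinetic part)}\label{lem6}
We have $g_\eps\rightharpoonup\frac12\sqrt M\phi$ in $L^2(E\times\R^3)$, with $\phi$ as in \eqref{CE}. Moreover, a.e. in $E$,
\begin{equation}\label{dis}
|q(z)|_m^2=\frac{\mu(\theta)}{2\theta}|S(u)|^2+\frac{\kappa(\theta)}{\theta^2}|\nabla\theta|^2\,.
\end{equation}
\end{lemma}
\noindent{\it Proof.} By Lemma \ref{lem5} and \eqref{qb}, $g_\eps$ is bounded in $L^2(E\times\R^3)$. Let $g$ be a weak limit point. Then $g\perp\sqrt M\cP$ for a.e. $z$. From \eqref{dec},
$$
q_\eps=\sqrt{N'_\eps}\,g'_{\eps*}+\sqrt{N'_{\eps*}}\,g'_\eps-\sqrt{N_\eps}\,g_{\eps*}-\sqrt{N_{\eps*}}\,g_\eps+\eps(g'_\eps g'_{\eps*}-g_\eps g_{\eps*})\,.
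$$
In $L^2(d\xi d\xi_*d\omega)$ the last term has norm at most $C\eps\|g_\eps\|^2=o(1)|q_\eps|_m$, uniformly on $E$. Passing to the weak limit, we find
\begin{equation}\label{qg}
q=\sqrt{M'}g'_*+\sqrt{M'_*}g'-\sqrt Mg_*-\sqrt{M_*}g\,.
\end{equation}
Integration against $\sqrt{M_*}\,b\,d\xi_*d\omega$ gives $L_Mg=h$, and $h$ is the right side of \eqref{kin}. In the variable $V$, the operator $M^{-1/2}L_MM^{1/2}$ equals $\rho\sqrt\theta\,w^{-1/2}L_ww^{1/2}$. So $\frac12\sqrt M\phi$ solves the same equation and is orthogonal to $\sqrt M\cP$. By \eqref{gap} it equals $g$, and the whole sequence converges.

By \eqref{qg} and the symmetries of $dm$,
$$
|q|_m^2=-4\langle L_Mg,g\rangle=-\int M\phi\,\Big(A(V):\nabla u+B(V)\cdot\frac{\nabla\theta}{\sqrt\theta}\Big)d\xi\,.
$$
The invariance of $L_w$ under orthogonal maps gives
\begin{equation}\label{iso}
\theta\int A(V)M\phi\,d\xi=-\mu(\theta)S(u)\,,\qquad\theta^{3/2}\int B(V)M\phi\,d\xi=-\kappa(\theta)\nabla\theta\,.
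\end{equation}
Since $S(u):\nabla u=\frac12|S(u)|^2$, we obtain \eqref{dis}.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{theorem1}{\rm(i), (ii)}.} As $\eta$ is arbitrary, \eqref{dis} holds a.e. in $O_+$. Weak lower semicontinuity and \eqref{qb} give the bound on $\cD(M)$. Together with Lemmas \ref{lem2} and \ref{lem4}, this proves (i).

For (ii), we square \eqref{dec} and write $F^\flat_\eps=N_\eps+2\eps\sqrt{N_\eps}g_\eps+\eps\mathcal R_\eps$, where
$$
\mathcal R_\eps=\eps g_\eps^2\,\mathbf 1_{\{|\xi|\le\eps^{-1/4}\}}-\big(\eps^{-1}N_\eps+2\sqrt{N_\eps}g_\eps\big)\mathbf 1_{\{|\xi|>\eps^{-1/4}\}}\,.
$$
By the Gaussian decay of $N_\eps$, Lemma \ref{lem5} and \eqref{ego},
$$
\int\jx^3|\mathcal R_\eps|\,d\xi\le C\eps^{1/4}\|g_\eps\|^2+C\eps(1+\|g_\eps\|)\to0\quad\hbox{uniformly on }E\,.
$$
The function $\sqrt{N_\eps}g_\eps$ carries no mass, momentum or energy. So the parameters of $M_\eps$ and $N_\eps$ differ by $o(\eps)$, uniformly on $E$. It follows that
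$$
\sup_{z\in E}\int\jx^3\Big|\frac{F^\flat_\eps-M_\eps}\eps-2\sqrt{N_\eps}g_\eps\Big|\,d\xi\to0\,,
$$
and Lemma \ref{lem6} gives \eqref{CE}. The two moments in \eqref{NF} vanish for $M_\eps$. Also $u_\eps\to u$ uniformly on $E$, and $\int VM\phi\,d\xi=0$. So \eqref{NF} follows from \eqref{CE} and \eqref{iso}.
\qed

\section{Large Data on the Torus}\label{se5}

\noindent{\it Proof of Theorem \ref{theorem2}.} By \eqref{ent},
\begin{equation}\label{tot}
\sup_{t\geq0}\int_{\T^3}H(F_\eps)\,dx\le H_0\,,\qquad\int_0^\infty\!\!\int_{\T^3}D(F_\eps)\,dxdt\le\eps H_0\,.
\end{equation}

(i) For $z_0\in(0,\tau r^2/\eps)\times\T^3$, the function $F_\eps(z_0+rz,\xi)$ is a renormalized solution on $O$ with Knudsen number $\eps/r\to0$. For this solution the left side of \eqref{hyp} is
$$
I_\eps(z_0)=\int_O\Big(H(F_\eps)+\frac{r^2}{\eps^2}D(F_\eps)\Big)(z_0+rz)\,dz\,.
$$
By Fubini's theorem and \eqref{tot}, the mean of $I_\eps$ over $z_0$ is at most
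$$
|O|\Big(H_0+\frac{r^2}{\eps^2}\cdot\frac\eps{\tau r^2}\cdot\eps H_0\Big)=|O|H_0\Big(1+\frac1\tau\Big)\,.
$$
Let $C_*$ be this number divided by $\delta$, and let $\mathcal G_\eps=\{I_\eps\le C_*\}$. By Markov's inequality $\mathcal G_\eps$ has relative measure at least $1-\delta$. Theorem \ref{theorem1} applies for any choice of $z_\eps\in\mathcal G_\eps$.

(ii) Put $J_\eps(t)=\eps^{-2}\int_t^{t+1}\int_{\T^3}D(F_\eps)\,dxds$, and fix $k>0$. We claim that, for small $\eps$, $J_\eps(t)\le k$ implies $d_\eps(t)\le\eta$. Otherwise there are $\eps\to0$ and $t_\eps$ with $J_\eps(t_\eps)\le k$ and $d_\eps(t_\eps)>\eta$. Apply Theorem \ref{theorem1} to $F_\eps(t_\eps+\cdot)$ on $(0,1)\times(-1,2)^3$. A subsequence converges to a periodic Euler flow, which is a contradiction. Since $\int_0^\infty J_\eps\,dt\le H_0/\eps$ by \eqref{tot}, the claim gives
$$
\limsup_{\eps\to0}\ \eps\,\big|\{t>0:d_\eps(t)>\eta\}\big|\le\frac{H_0}k\,.
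$$
Now let $k\to\infty$.
\qed

\section{Appendix: Proof of the Rigidity Lemma}

We approximate $W$ on small cubes by exact solutions of $\cT P=0$, glue these solutions together, and apply \eqref{korn}. All cubes are open subsets of $\R^4$ with sides parallel to the axes.

For $P=a+\beta\cdot\xi+c|\xi|^2$ on a cube, the equation $\cT P=0$ means
$$
\nabla c=0\,,\qquad\nabla\beta+\nabla\beta^T=-2(\pa_tc)I\,,\qquad\pa_t\beta+\nabla a=0\,,\qquad\pa_ta=0\,.
$$
The first two equations show that $\beta$ is affine in $x$, and the last two show that it is affine in $t$. Hence $a,\beta,c$ are polynomials in $z$ of degree at most two. We denote this finite-dimensional space of solutions by $\cN$. It is invariant under translations and dilations of $z$.

\begin{lemma}\label{lemma-a}
There are $\eta_0\in(0,2^{-9})$ and $C>0$ with the following property. Let $\cC$ be a cube of side $r$, let $E\subset\cC$ satisfy $|E|\ge(1-\eta_0)r^4$, and let $W\in L^1(E;\cP)$. Then, with $\xi=\xi(z,z')$,
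\begin{equation}\label{poi}
\min_{P\in\cN}\int_E|W-P|\,dz\le\frac C{r^4}\iint_{E\times E,\ |t-t'|>r/4}|W(z)(\xi)-W(z')(\xi)|\,dzdz'\,.
\end{equation}
\end{lemma}
\noindent{\it Proof.} By scaling we take $\cC=(0,1)^4$. Suppose that the lemma is false. After subtracting the minimizers and normalizing, we obtain $E_n$ and $W_n$ such that $|\cC\setminus E_n|\to0$, the double integral in \eqref{poi} tends to zero, and
\begin{equation}\label{norm}
\int_{E_n}|W_n|\,dz=\min_{P\in\cN}\int_{E_n}|W_n-P|\,dz=1\,.
\end{equation}
Identify $\cP$ with $\R^5$, so that $W(\xi)=W\cdot e$ with $e=(1,\xi,|\xi|^2)$. The matrix
$$
\Lambda(z,z')=\big(|t-t'|-\tfrac14\big)_+\,e\otimes e\,,\qquad\xi=\xi(z,z')\,,
$$
is continuous on $\overline\cC\times\overline\cC$. Put
$$
\Lambda_n(z)=\int_{E_n}\Lambda(z,z')\,dz'\,,\qquad Y_n(z)=\int_{E_n}\Lambda(z,z')W_n(z')\,dz'\,.
$$
The matrices $\Lambda_n$ converge uniformly to $\int_\cC\Lambda(z,z')dz'$. This limit is positive definite for every $z\in\overline\cC$, because the velocities involved fill an open set. The functions $Y_n$ are bounded and equicontinuous. So a subsequence of $\Lambda_n^{-1}Y_n$ converges uniformly to a continuous function $P$. For $z\in E_n$,
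$$
\Lambda_n(z)W_n(z)-Y_n(z)=\int_{E_n}\big(|t-t'|-\tfrac14\big)_+\big(W_n(z)(\xi)-W_n(z')(\xi)\big)\,e\,dz'\,,
$$
and the right side tends to zero in $L^1(E_n)$. Thus $\int_{E_n}|W_n-P|\,dz\to0$.

It follows that $P(z)(\xi)=P(z')(\xi)$ for $\xi=\xi(z,z')$ whenever $|t-t'|>1/4$. If $z$ lies in a compact subset of $\cC$ and $|\xi|$ is small, the line through $z$ with velocity $\xi$ contains such a point $z'\in\cC$. Then $s\mapsto P(z+s(1,\xi))(\xi)$ is constant near $s=0$. So locally $\cT P=0$ in distributions for small $\xi$, and hence for all $\xi$, as $\cT P$ is a polynomial in $\xi$. Therefore $P\in\cN$, which contradicts \eqref{norm}.
\qed

\medskip
\noindent{\it Proof of the Rigidity Lemma.} Put $\bar\gamma=\int_{B_7}\gamma\,d\xi$. Let $\cC\subset O$ be a cube of side $r$ with $|E\cap\cC|\ge(1-\eta_0)r^4$. The velocities in \eqref{poi} satisfy $|\xi|\le4\sqrt3<7$, so we may insert \eqref{two}. We substitute $z'=z+s(1,\xi)$, with $dz'=|s|^3dsd\xi$ and $|s|\le r$, and integrate first in $z$. This gives $P_\cC\in\cN$ with
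\begin{equation}\label{loc}
\int_{E\cap\cC}|W-P_\cC|\,dz\le Cr\int_\cC\bar\gamma\,dz\,.
\end{equation}
For $n\ge1$, let $Z_n$ be the set of $z\in E$ such that every cube $\cC\ni z$ of side at most $1/n$ satisfies
$$
\cC\subset O\,,\qquad|E\cap\cC|\ge(1-\eta_0)|\cC|\,,\qquad\int_\cC\bar\gamma\,dz\le n|\cC|\,.
$$
These sets are measurable. By the Lebesgue differentiation theorem they cover almost all of $E$. It is therefore enough to treat a nonempty compact set $Z\subset Z_n$. Let $d(z)$ be the distance from $z$ to $Z$ in the maximum norm $|\cdot|_\infty$.

Put $r_j=2^{-j}$, and consider $j\ge j_0$, where $16r_{j_0}\le1/n$. Take a nonnegative Lipschitz partition of unity $\{\varphi_{j,a}\}_{a\in r_j\mathbb Z^4}$ with $\varphi_{j,a}$ supported in $\{|z-a|_\infty\le r_j\}$ and $|\nabla_z\varphi_{j,a}|\le C/r_j$. If $d(a)\le3r_j$, the cube $\cC_{j,a}$ of center $a$ and side $16r_j$ meets $Z$. Then \eqref{loc} gives $P_{j,a}\in\cN$ with
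$$
\int_{E\cap\cC_{j,a}}|W-P_{j,a}|\,dz\le Cnr_j^5\,.
$$
Suppose that $P_{j,a}$ and $P_{j',a'}$ are defined, that $j'\in\{j,j+1\}$, and that the supports of $\varphi_{j,a}$ and $\varphi_{j',a'}$ meet. Both $\cC_{j,a}$ and $\cC_{j',a'}$ then contain the cube of center $a$ and side $4r_j$. Since $\eta_0<2^{-9}$, the set $E$ fills at least half of this smaller cube. For polynomials of degree at most two, the supremum over a cube is bounded by a constant times the mean absolute value over any subset of at least half its measure. Hence
\begin{equation}\label{nb}
|P_{j,a}-P_{j',a'}|\le Cnr_j\quad\hbox{on the support of }\varphi_{j,a}\,.
\end{equation}
Define $P_j=\sum_a\varphi_{j,a}P_{j,a}$ on $\{d\le2r_j\}$. We have $\cT P_{j,a}=0$ and $\sum_a\cT\varphi_{j,a}=0$. So \eqref{nb} gives, for $|\xi|\le1$,
\begin{equation}\label{lev}
|\cT P_j|\le Cn\ \hbox{ on }\{d<2r_j\}\,,\qquad|P_{j+1}-P_j|\le Cnr_j\ \hbox{ on }\{d\le r_j\}\,.
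\end{equation}

It remains to join the different scales. Let $\chi_j=\min\{1,(2-d/r_j)_+\}$, and put
$$
W_k=\chi_{j_0}P_{j_0}+\sum_{j=j_0}^{k-1}\chi_{j+1}(P_{j+1}-P_j)\,.
$$
These are Lipschitz functions supported in a fixed compact set. By \eqref{lev} they converge uniformly to some $\overline W$. Moreover,
\begin{align*}
\cT W_k&=\sum_{j=j_0}^{k-1}(\chi_j-\chi_{j+1})\cT P_j+\chi_k\cT P_k\\
&\quad+(\cT\chi_{j_0})P_{j_0}+\sum_{j=j_0}^{k-1}(\cT\chi_{j+1})(P_{j+1}-P_j)\,.
\end{align*}
The coefficients in the first line are nonnegative and their sum is at most one. In the second line, $|\nabla_z\chi_j|\le C/r_j$, and $\nabla_z\chi_j$ vanishes a.e. outside $\{r_j<d<2r_j\}$. These sets are disjoint. By \eqref{lev}, $\cT W_k$ is therefore bounded on $\R^4\times B_1$, uniformly in $k$. By \eqref{korn}, $W_k$ is bounded in $H^1$, and so $\overline W\in H^1(\R^4;\cP)$.

Finally, $W_k=P_k$ on $Z$. The cubes $\cC_{k,a}$ have bounded overlap, so \eqref{loc} gives
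$$
\int_Z|W-W_k|\,dz\le\sum_{d(a)\le r_k}\int_{E\cap\cC_{k,a}}|W-P_{k,a}|\,dz\le Cr_k\int_O\bar\gamma\,dz\to0\,.
$$
Thus $W=\overline W$ a.e. on $Z$.
\qed

\end{document}
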